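\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\suf}{\mathit{suf}}
\newcommand{\col}{\mathit{col}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ind}{\mathrel{I}}
\newcommand{\n}[1]{\mathsf{#1}}

\title{Reversing Bounded Place Transition Nets\\ with Finitely Many Colours}
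\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Place/Transition net (P/T net) can be made reversible by colouring each token with its causal history, but this takes infinitely many colours as soon as the net can run forever. We prove that for bounded nets finitely many are enough. Every bounded P/T net has a finite colouring, with no further places or synchronisations, in which each transition can be given its exact reverse so that causality and concurrency are unchanged and no mixture of forward and reverse firings leads to a new marking. For any prescribed $k$, the coloured net agrees with the causal-consistent semantics in all experiments with at most $k$ reverse steps. Boundedness is necessary for every net whose initial marking cannot be strictly covered. The proof rests on two results about Mazurkiewicz traces. Firstly, old history can be discarded in such a way that concurrent reverse steps never make contradictory guesses about it. Secondly, a finite reversible automaton can be distributed by giving each process a coset in a finite group. Together they strengthen Zielonka's theorem to asynchronous automata that remain correct when run backwards.
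\end{abstract}

\section{Introduction}

The ability to undo computation steps underlies reversible debuggers~\cite{GLM14}, optimistic parallel simulation~\cite{SOJB18} and proposals for computing with little energy~\cite{Ben73}. A sequential program can be reversed by logging its steps. A concurrent system has no single log, and the accepted notion there is \emph{causal-consistent reversibility}~\cite{DK04,LPU20}: an event may be undone once everything that depends on it has been undone.

Melgratti, Mezzina and Ulidowski~\cite{MMU20} gave such a semantics to all P/T nets. They colour every token with its causal history and add, for each coloured transition, the transition with preset and postset exchanged. The result keeps the forward behaviour of the net, reaches no new markings, and needs no synchronisation that the net did not already have. It is finite as a coloured net, but it uses infinitely many colours whenever the net has an infinite run. A finite-state system thus turns into an infinite-state one, whose tokens grow without bound.

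To bound the memory one has to forget, and a reverse step then has to guess what was forgotten. The difficulty is that concurrent reverse steps guess independently. The net in Figure~\ref{fig:bit} chooses a bit and hands it to two tokens, which move on separately. Suppose that histories are cut off at depth $k$. The runs $\n t_0\n u_0\n v_0\n x^k\n y^k$ and $\n t_1\n u_1\n v_1\n x^k\n y^k$ then end in the same coloured marking. The token in $\n p$ can be taken back along the first run and the token in $\n q$ along the second. This yields $\n p_0\oplus\n q_1$, which the original net cannot reach. Here it is easy to see what should have been remembered. In general, however, tokens share an unbounded past and do not know how much of it the others still hold.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  pl/.style={circle,draw,minimum size=6.5mm,inner sep=0pt},
  tr/.style={rectangle,draw,minimum size=5.5mm,inner sep=1pt}]
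\node[pl,label=above:{$\n s$}] (s) at (0,0) {$\bullet$};
\node[tr] (t0) at (1.4,0.7) {$\n t_0$};
\node[tr] (t1) at (1.4,-0.7) {$\n t_1$};
\node[pl] (p0) at (3,1.5) {$\n p_0$};
\node[pl] (p1) at (3,0.5) {$\n p_1$};
\node[pl] (q0) at (3,-0.5) {$\n q_0$};
\node[pl] (q1) at (3,-1.5) {$\n q_1$};
\node[tr] (u0) at (4.4,1.5) {$\n u_0$};
\node[tr] (u1) at (4.4,0.5) {$\n u_1$};
\node[tr] (v0) at (4.4,-0.5) {$\n v_0$};
\node[tr] (v1) at (4.4,-1.5) {$\n v_1$};
\node[pl] (p) at (5.9,1) {$\n p$};
\node[pl] (q) at (5.9,-1) {$\n q$};
\node[tr] (x) at (7.4,1.5) {$\n x$};
\node[tr] (y) at (7.4,-1.5) {$\n y$};
\node[tr] (r) at (7.4,0) {$\n r$};
\foreach \from/\to in {s/t0,s/t1,t0/p0,t0/q0,t1/p1,t1/q1,p0/u0,p1/u1,q0/v0,q1/v1,u0/p,u1/p,v0/q,v1/q,p/r,q/r}
  \draw[->] (\from)--(\to);
\draw[<->] (p)--(x);
\draw[<->] (q)--(y);
\draw[->] (r)--(8.3,0)--(8.3,-2.2)--(0,-2.2)--(s);
\end{tikzpicture}
\caption{A net for which truncated histories are unsound.}\label{fig:bit}
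\end{figure}

Earlier finite-state constructions let transitions consult shared information. Bounded nets can be reversed in the interleaving semantics by splitting each reverse into copies that test the current marking~\cite{BEKMP18}. Splitting does not suffice in the step semantics, where the known general solution adds weighted read arcs~\cite{FKM21}. Acyclic reversing Petri nets~\cite{PP18} can be encoded with finitely many colours, using a history place for every pair of transitions~\cite{BG21}. This leaves the following question.
\begin{quote}\begin{center}
\emph{Can a Petri net be reversed with bounded memory, and without coordinating transitions that were independent?}
\end{center}\end{quote}
We show that every bounded P/T net can (Theorem~\ref{thm:main}). As in~\cite{MMU20}, we only colour the tokens and add exact reverses, but the set of colours is finite, so the result is an ordinary finite safe net. After any mixed computation, its forward behaviour is that of the original net up to isomorphism of unfoldings, and it can be rolled back to a colouring of the initial marking. In particular it reaches no new markings. For any $k$ fixed in advance, at least $k$ reverse steps of a rollback agree with the causal-consistent semantics. A longer rollback returns to a consistent past, which need not be the actual one.

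The proof has three steps. Section~\ref{sec:stable} shows that every finite automaton on traces can be refined so that independent letters forget independent information. Section~\ref{sec:dist} distributes the refined automaton over processes by means of a finite group. These two steps are of interest beyond nets, since they give a version of Zielonka's theorem~\cite{Zie87} that holds in both directions of time (Theorem~\ref{thm:twoway}), with a proof that uses no time-stamping. Section~\ref{sec:nets} lets the tokens of a bounded net carry the processes.

Section~\ref{sec:limits} shows that the restrictions are needed. A net whose initial marking cannot be strictly covered has a finite reversal if and only if it is bounded, and no finite reversal of a bounded net with an infinite run is exactly causal-consistent. Our construction is effective, but the nets that it produces are very large, and we make no attempt to minimise them.

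\section{Background}\label{sec:bg}

\subsection{Petri nets and their reversible versions}

We follow the conventions of~\cite{MMU20}. A \emph{net} $N$ has a set $S$ of places and a set $T$ of transitions. Each transition $t$ has a preset $\pre t$ and a postset $\post t$, which are nonempty multisets over $S$. All nets other than unfoldings are finite. A marking is a multiset over $S$, and initial markings are nonempty. We write $\oplus$ for the sum of multisets. Firing $t$ takes $\pre t\oplus m$ to $\post t\oplus m$. The set of markings reachable from $m$ is $\reach(N,m)$. The marked net $(N,m)$ is \emph{bounded} if this set is finite, and \emph{safe} if all its members are sets.

The \emph{reversible version} $\rev N$ of $N$ has, in addition to each transition $t$, a \emph{reverse} transition $\rev t$ with preset $\post t$ and postset $\pre t$.

The \emph{unfolding} $\U[N,m]$ is the occurrence net that has a condition for each token and an event for each firing, both named by their causal histories~\cite{NPW81,MMU20}. It starts with one condition for each token of $m$. For every transition $t$ and every set $H$ of pairwise concurrent conditions whose places form the multiset $\pre t$, it has an event $t(H)$ that consumes $H$ and produces a fresh condition for each token of $\post t$. A \emph{configuration} is the set of events of a finite firing sequence of the unfolding. It determines a marking of $N$.

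The causal-consistent semantics of~\cite{MMU20} is the reversible version of $\U[N,m]$. Its states are the configurations. A forward step adds an enabled event $t(H)$ and is labelled $t$. A reverse step removes a causally maximal event $t(H)$ and is labelled $\rev t$. We call this transition system $\R[N,m]$.

\subsection{Finite reversals}

A coloured net with finitely many colours can be written as an ordinary net, with one place for each colour of a place and one transition for each mode of a transition.

\begin{defi}[Colouring]
A \emph{colouring} of $(N,m)$ is a finite marked net $(N',m')$ with a map $f$, from places to places and from transitions to transitions, such that $f(m')=m$, $f(\pre{t'})=\pre{f(t')}$ and $f(\post{t'})=\post{f(t')}$ for all $t'$. We say that an object of $N'$ \emph{lies over} its image. The colouring is \emph{transparent} at a marking $M$ if, for every $t\in T$ and every multiset $H\le M$ over $\pre t$, exactly one transition over $t$ has preset $H$.
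\end{defi}

Transparency says that colours never prevent a firing and never introduce a choice.

\begin{lem}\label{lem:unf}
If a colouring is transparent at every marking in $\reach(N',M)$, then $f$ induces an isomorphism between $\U[N',M]$ and $\U[N,f(M)]$.
\end{lem}

\begin{proof}
By induction on the construction of the unfoldings. The initial conditions correspond. A finite set $H$ of pairwise concurrent conditions of $\U[N',M]$ is part of a reachable marking. Hence, if $H$ lies over $\pre t$, exactly one event over $t$ consumes it. The conditions that this event produces correspond to those of $t(H)$, because $f$ preserves postsets.
\end{proof}

\begin{defi}[Finite reversal]\label{def:reversal}
A colouring $(N',m')$ is a \emph{finite reversal} of $(N,m)$ if, for every $M\in\reach(\rev{N'},m')$,
\begin{enumerate}
\item[(R1)] the colouring is transparent at $M$, and
\item[(R2)] some sequence of reverse firings leads from $M$ to a marking over $m$.
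\end{enumerate}
\end{defi}

By (R2), every such $M$ is the result of a forward computation from a marking over $m$. By (R1), every forward computation of $N$ can be lifted. Therefore
\begin{equation}\label{eq:reach}
f\bigl(\reach(\rev{N'},m')\bigr)=\reach(N,m).
\end{equation}
Moreover, Lemma~\ref{lem:unf} applies at every such $M$. Whatever has been undone, the future events have the same causality, conflict and concurrency as in $N$.

To compare a finite reversal with $\R[N,m]$, we label the firings of $\rev{N'}$ by their images under $f$.

\begin{defi}
For $j=0,1,\ldots$ let $\approx_j$ be the largest relation between markings $M$ of $N'$ and configurations $C$ of $\U[N,m]$ such that $M\approx_j C$ implies:
\begin{enumerate}
\item $f(M)$ is the marking determined by $C$;
\item each forward step of either side is matched by an equally labelled step of the other, leading to a pair in $\approx_j$;
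\item if $j>0$, each reverse step of either side is matched by an equally labelled step of the other, leading to a pair in $\approx_{j-1}$.
\end{enumerate}
\end{defi}

Thus $\approx_k$ is forward--reverse bisimilarity for experiments with any number of forward steps and at most $k$ reverse steps.

\subsection{Traces and automata}

A \emph{distributed alphabet} is a finite set $\Sigma$ in which each letter $a$ has a nonempty \emph{location} $\loc(a)\subseteq P$, for a finite set $P$ of \emph{processes}. Letters are \emph{independent}, written $a\ind c$, if their locations are disjoint. Otherwise they \emph{depend} on each other; in particular, every letter depends on itself. Words are equivalent, written $u\equiv v$, if they differ by exchanges of adjacent independent letters. The equivalence classes are called \emph{traces}. Recall that $ua\equiv va$ implies $u\equiv v$~\cite{DR95}.

A \emph{trace automaton} is a finite set $Q$ with an initial state $q_0$ and total maps $q\mapsto q\cdot a$, such that every state is reachable and $q\cdot ac=q\cdot ca$ whenever $a\ind c$. A trace automaton $Y$ \emph{refines} $Q$ if there is a map $h:Y\to Q$ with $h(y_0)=q_0$ and $h(y\cdot a)=h(y)\cdot a$.

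An \emph{asynchronous automaton} has a finite set $L_p$ for each process $p$, and for each letter $a$ a map from $\prod_{p\in\loc(a)}L_p$ to itself. The letter acts on a global state in $\prod_{p\in P}L_p$ by applying this map and leaving the other components unchanged. One global state is initial. Zielonka's theorem~\cite{Zie87} says that every trace automaton is refined by the reachable part of an asynchronous automaton. It says nothing about the states obtained by running transitions backwards.

\section{Reversing Trace Automata}\label{sec:stable}

We first ignore distribution and ask how a single automaton can forget without harming concurrency. The information lost in a step will be called its tag.

\begin{defi}[Stable automaton]
A trace automaton $Y$ is \emph{stable} if it comes with a function $\tau_a$ on $Y$ for each letter $a$, whose values are called \emph{tags}, such that for all states $x,y$ and letters $a,c$:
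\begin{enumerate}
\item[(S1)] if $x\cdot a=y\cdot a$ and $\tau_a(x)=\tau_a(y)$, then $x=y$;
\item[(S2)] if $a\ind c$, then $\tau_a(y\cdot c)=\tau_a(y)$;
\item[(S3)] if $a\ind c$ and $x\cdot a=y\cdot c$, then there is a state $z$ with $z\cdot c=x$ and $z\cdot a=y$.
\end{enumerate}
\end{defi}

Condition (S3) is the crucial one. It says that any two guesses made in undoing independent letters are compatible. The marking graph of Figure~\ref{fig:bit} violates it at $\n p\oplus\n q$, for the letters $\n u_0$ and $\n v_1$.

Our plan is to cut a trace into blocks, each of which misses some letter, along a chain of marker events. Blocks are summarised by induction on the alphabet. Apart from these summaries only markers forget, and no two markers are concurrent.

Suppose that $\Sigma$ is nonempty and that its dependence relation is connected. By following a closed walk through all letters we obtain a sequence $\mu_1,\mu_2,\ldots$ of \emph{markers}, of some period $r$, such that $\mu_{i+1}$ depends on $\mu_i$ and any $r$ consecutive markers include every letter.

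For a word $w$, let $\min(w)$ be the set of letters $a$ such that $w\equiv aw'$ for some $w'$. Call $w$ \emph{admissible at $i$} if it does not contain $\mu_{i+1}$ and, when $i\ge1$, every letter in $\min(w)$ depends on $\mu_i$. The second condition means that each letter of $w$ depends on $\mu_i$ or on an earlier letter of $w$. Prefixes of admissible words are admissible.

\begin{defi}[History]
A \emph{history} is a sequence $F=(w_0,\ldots,w_n)$ in which each \emph{block} $w_i$ is admissible at $i$. It \emph{spells} the word $w_0\mu_1w_1\cdots\mu_nw_n$. For a letter $a$ we define $F\cdot a$ as follows.
\begin{itemize}
\item If $a=\mu_{n+1}$, then $a$ \emph{opens a block}: $F\cdot a=(w_0,\ldots,w_n,\epsilon)$.
\item Otherwise let $i\ge1$ be the greatest index such that $a$ depends on some letter of $\mu_iw_i$, and let $i=0$ if there is none. Then $a$ \emph{joins block $i$}: $F\cdot a$ is $F$ with $w_i$ replaced by $w_ia$.
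\end{itemize}
\end{defi}

\begin{exa}
Let $\Sigma=\{a,b,c\}$, with $a$ and $c$ the only independent letters, and let the markers repeat $a,b,c,b$. Reading $cacabca$ from $(\epsilon)$ gives the history $(cc,a,a,\epsilon)$, which spells the equivalent word $ccaabac$. The last $a$ joins block $2$, because it is independent of $\mu_3=c$.
\end{exa}

\begin{lem}[History Lemma]\label{lem:history}
Let $F=(w_0,\ldots,w_n)$ be a history that spells $w$.
\begin{enumerate}
\item $F\cdot a$ is a history, and it spells a word equivalent to $wa$.
\item Reading $w$ from the history $(\epsilon)$ gives $F$.
\item If $a$ joins block $i$ at $F$, then $i\ge n-r+2$.
\item If $a\ind c$, then at most one of $a,c$ opens a block at $F$. Moreover, $a$ does the same at $F\cdot c$ as at $F$: it opens a block at both, or it joins the block with the same index.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if $a$ opens a block. If $a$ joins block $i$, it is independent of every letter of $\mu_{i+1}w_{i+1}\cdots\mu_nw_n$, which gives the equivalence. For $i<n$ it also gives $a\ne\mu_{i+1}$, and for $i=n$ this holds by assumption. If $i\geq 1$, then $a$ depends on a letter of $\mu_iw_i$. So $w_ia$ is admissible at $i$.

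(2) By admissibility, each letter of $w_i$ joins block $i$, which is the last block when the letter is read. Then $\mu_{i+1}$ opens the next block.

(3) We may assume $n-r+2\ge1$. The markers $\mu_{n-r+2},\ldots,\mu_{n+1}$ include $a$, and $a\neq\mu_{n+1}$. So $a=\mu_j$ for some $j$ with $n-r+2\le j\le n$, and then $i\ge j$.

(4) The first claim holds because $a\ne c$. If $c$ joins a block, then $n$ is unchanged and the only new letter is $c$, on which $a$ does not depend. If $c$ opens a block, then $c$ depends on both $\mu_{n+1}$ and $\mu_{n+2}$, so $a$ is neither of them. The new block is empty and its marker is $c$, so $a$ joins the same block as before.
\end{proof}

\begin{thm}[Stable Refinement]\label{thm:stable}
Every trace automaton is refined by a stable one, which can be computed.
\end{thm}

\begin{proof}
By induction on $|\Sigma|$. For the empty alphabet there is nothing to prove. Let $Q$ be a trace automaton over $\Sigma\neq\emptyset$, and let $\Delta\subsetneq\Sigma$. Associate with each $w\in\Delta^*$ the triple formed by the map $q\mapsto q\cdot w$, the set of letters of $w$, and $\min(w)$. Equivalent words have the same triple, and the triple of $wa$ is determined by that of $w$ and by $a$. So the triples form a trace automaton over $\Delta$. By induction it is refined by a stable automaton $Y_\Delta$. We write $[w]$ for the state of $Y_\Delta$ reached by $w$.

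\medskip\noindent\emph{Disconnected alphabets.}
Suppose that $\Sigma$ is split into nonempty sets $\Delta$ and $\Delta'$ with $a\ind c$ for all $a\in\Delta$ and $c\in\Delta'$. Take $Y=Y_\Delta\times Y_{\Delta'}$, where each letter acts on its own factor and takes its tag from it. This refines $Q$ by $h([u],[v])=q_0\cdot uv$. Conditions (S1) and (S2) are inherited, and so is (S3) for two letters of the same factor. If $a\in\Delta$, $c\in\Delta'$ and $(x,x')\cdot a=(y,y')\cdot c$, then $z=(x,y')$ satisfies (S3).

\medskip\noindent\emph{Connected alphabets: the automaton.}
Choose markers as above. For a history $F=(w_0,\ldots,w_n)$, let $\ell=\max(0,n-r+1)$. Its \emph{summary} is the tuple
\[
\bigl(\langle n\rangle,\ q,\ [w_\ell],\ldots,[w_n]\bigr).
\]
Here the \emph{phase} $\langle n\rangle$ is $n$ if $n<r$, and $r+(n\bmod r)$ otherwise. The state $q$ is $q_0\cdot w_0\mu_1\cdots w_{\ell-1}\mu_\ell$, which is $q_0$ if $\ell=0$. The \emph{entry} $[w_i]$ is taken in $Y_{\Sigma\setminus\{\mu_{i+1}\}}$. At most $r$ blocks are kept, so we may identify a kept block by its index modulo $r$. We write $y_i$ for the entry of block $i$ in a summary $y$. The phase determines the markers of the kept blocks, the next marker, and whether block $0$ is kept.

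The summary of $F\cdot a$ depends only on $a$ and the summary of $F$. Indeed, the phase tells whether $a$ opens a block. If it does not, then it joins a kept block by Lemma~\ref{lem:history}(3). The entries determine the letters of the kept blocks, and hence which block this is, and $a$ is applied to its entry. If $a$ opens a block, then the phase advances and the entry $[\epsilon]$ is appended. When $n\ge r-1$, block $\ell$ is also \emph{retired}: its entry is dropped and $q$ becomes $q\cdot w_\ell\mu_{\ell+1}$.

Let $Y$ be the finite set of all summaries, with this action and with the summary of $(\epsilon)$ as initial state. Every state is reachable by Lemma~\ref{lem:history}(2). Independent letters commute on $Y$ by Lemma~\ref{lem:history}(4), using in addition that they commute in $Y_{\Sigma\setminus\{\mu_{i+1}\}}$ when both join block $i$. If $F$ spells $w$, then its summary determines $q_0\cdot w$. So $Y$ refines $Q$ by Lemma~\ref{lem:history}(1).

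Whether $w$ is admissible at $i$ depends only on $[w]$, so we may speak of admissible states of $Y_{\Sigma\setminus\{\mu_{i+1}\}}$. The blocks of a history are constrained independently of one another. This gives the following \emph{exchange property}: replacing the entry of block $i$ in a summary by any state that is admissible at $i$ yields a summary.

\medskip\noindent\emph{Connected alphabets: stability.}
If $a$ opens a block at $y$, let $\tau_a(y)$ record this fact and the phase. If a block is retired, let it also record $q$ and the entry $y_\ell$. If $a$ joins block $i$ at $y$, let $\tau_a(y)$ record this fact, $i\bmod r$, and the tag $\tau_a(y_i)$.

(S1) If $a$ opens a block, then every part of $y$ is found in $y\cdot a$ or in the tag. If $a$ joins block $i$, then only $y_i$ changes, and it is determined by $y_i\cdot a$ and $\tau_a(y_i)$.

(S2) Let $a\ind c$. By Lemma~\ref{lem:history}(4), $a$ does the same at $y$ and at $y\cdot c$. If it opens a block, then $c$ joins one. This leaves the phase and $q$ unchanged, and by Lemma~\ref{lem:history}(3) it does not affect a block that is about to be retired. If $a$ joins block $i$, then the entry of this block in $y\cdot c$ is $y_i$ or $y_i\cdot c$. These have the same tag for $a$.

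(S3) Let $a\ind c$ and $x\cdot a=y\cdot c=v$. The two letters do not both open a block, since the phase of $v$ would then force $a=c$.

Suppose that $a$ opens a block at $x$ and $c$ joins block $i$ at $y$; the opposite case is symmetric. Then $y$ is $v$ with $v_i$ replaced by $y_i$, and $y_i\cdot c=v_i$. The last entry of $v$ is $[\epsilon]$, which has no letters, so block $i$ is not the last one. Hence $v_i$ is also an entry of $x$. Let $z$ be $x$ with this entry replaced by $y_i$. By the exchange property $z$ is a summary. The letter $a$ opens a block at $z$, and $z\cdot a=y$. The blocks of $z$ from $i$ onwards are those of $y$ without the last. So $c$ joins block $i$ at $z$, and $z\cdot c=x$.

Finally, suppose that $a$ joins block $i$ at $x$ and $c$ joins block $j$ at $y$. If $i\neq j$, let $z$ be $v$ with $v_i$ and $v_j$ replaced by $x_i$ and $y_j$. If $i=j$, then $x_i\cdot a=y_i\cdot c$, so by induction there is $z_i$ with $z_i\cdot c=x_i$ and $z_i\cdot a=y_i$. It is admissible, because $x_i$ is and prefixes of admissible words are admissible. Let $z$ be $v$ with $v_i$ replaced by $z_i$. In both cases $z$ is a summary, and $x$ arises from $z$ by applying $c$ to the entry of block $j$. As $a$ is independent of $c$, it joins block $i$ at $z$ just as it does at $x$. Hence $z\cdot a=y$. Symmetrically, $z\cdot c=x$.
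\end{proof}

\section{Distributing Reversible Automata}\label{sec:dist}

Once tags are made part of the letters, a stable automaton loses no information. We now show how to distribute such an automaton so that it still loses none.

\begin{defi}[Reversible automaton]
A \emph{reversible automaton} over a distributed alphabet $\Gamma$ is a finite set $Y$ with an initial state $y_0$ and a partial injection $y\mapsto y\gamma$ for each $\gamma\in\Gamma$, such that every state can be reached from $y_0$ by these maps and their inverses. It has the \emph{square property} if, for all $\gamma\ind\delta$ and $\varepsilon,\eta\in\{1,-1\}$, whenever $y\gamma^\varepsilon$ and $y\delta^\eta$ are defined, $y\gamma^\varepsilon\delta^\eta$ and $y\delta^\eta\gamma^\varepsilon$ are defined and equal.
\end{defi}

This is the square property of the axiomatic theory of reversibility~\cite{LPU20}. A stable automaton $Y$ over $\Sigma$ gives a reversible automaton on the same states. Its letters are the pairs $\gamma=(a,\tau)$, where $\tau$ is a tag of $a$ and $\loc(\gamma)=\loc(a)$. We put $y\gamma=y\cdot a$ if $\tau_a(y)=\tau$, and leave $y\gamma$ undefined otherwise. This map is injective by (S1).

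\begin{lem}[Square Lemma]\label{lem:square}
The reversible automaton of a stable automaton has the square property.
\end{lem}

\begin{proof}
Let $\gamma=(a,\tau)$ and $\delta=(c,\sigma)$ with $a\ind c$. For two forward steps, use (S2) and $y\cdot ac=y\cdot ca$. If $y=x\gamma$ and $y\delta$ is defined, then $x\delta$ is defined by (S2). By the forward case $x\delta\gamma=y\delta$, so $y\delta\gamma^{-1}=x\delta=y\gamma^{-1}\delta$. The other mixed case is symmetric. If $y=x\gamma=x'\delta$, then (S3) gives $z$ with $z\cdot c=x$ and $z\cdot a=x'$. By (S2), $\tau_c(z)=\tau_c(x')=\sigma$ and $\tau_a(z)=\tau_a(x)=\tau$. Hence $y\gamma^{-1}\delta^{-1}=z=y\delta^{-1}\gamma^{-1}$.
\end{proof}

Fix a reversible automaton $Y$ with the square property. The graph of a partial injection $\gamma$ is a disjoint union of cycles and paths, where isolated states count as paths. Let $\bar\gamma$ be the permutation of $Y$ obtained by sending the last state of each path to the first. This is the canonical completion of Haglund and Wise~\cite{HW08}.

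\begin{lem}[Completion Lemma]\label{lem:completion}
If $\gamma\ind\delta$, then $\bar\gamma$ commutes with $\bar\delta$ and preserves the domain and the image of $\delta$.
\end{lem}

\begin{proof}
Let $y\delta=y'$. Apply the square property at $y$ and at $y'$. It shows that $y\gamma^\varepsilon$ is defined if and only if $y'\gamma^\varepsilon$ is, and that then $y\gamma^\varepsilon\delta=y'\gamma^\varepsilon$. By iteration the same holds for every integer power of $\gamma$. Now $y\bar\gamma$ is $y\gamma$ if that is defined, and otherwise it is $y\gamma^{-j}$ for the largest possible $j\ge0$. The same power is therefore used at $y$ and at $y'$, and $y\bar\gamma\delta=y'\bar\gamma$. So $\bar\gamma$ is an automorphism of the finite graph of $\delta$. Any such automorphism preserves the domain and the image of $\delta$, and it commutes with $\bar\delta$.
\end{proof}

We now run one copy of the completed automaton for each set $Z\subseteq P$, and let that copy ignore all letters in which a process of $Z$ takes part. Formally, let $g_\gamma\in\prod_{Z\subseteq P}\mathrm{Sym}(Y)$ have the components
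\[
(g_\gamma)_Z=\begin{cases}\bar\gamma&\text{if }\loc(\gamma)\cap Z=\emptyset,\\ 1&\text{otherwise.}\end{cases}
\]
Permutations act on the right. Let $G$ be the finite group generated by all the $g_\gamma$, and let $\pi(g)\in Y$ be the image of $y_0$ under the component $g_\emptyset$. Then $\pi(gg_\gamma^{\varepsilon})=\pi(g)\gamma^\varepsilon$ whenever the right-hand side is defined. By Lemma~\ref{lem:completion}, $g_\gamma$ and $g_\delta$ commute if $\gamma\ind\delta$.

For $X\subseteq P$, let $G_X$ be the subgroup generated by the $g_\gamma$ with $\loc(\gamma)\cap X=\emptyset$. We write $g\sim_X g'$ if $gG_X=g'G_X$. The coset $gG_X$ is what the processes in $X$ will know about $g$.

\begin{lem}[Intersection Lemma]\label{lem:inter}
We have $g\sim_{X\cup X'}g'$ if and only if $g\sim_Xg'$ and $g\sim_{X'}g'$. Moreover, $g\sim_Pg'$ if and only if $g=g'$.
\end{lem}

\begin{proof}
Define an endomorphism $\rho_X$ of $\prod_Z\mathrm{Sym}(Y)$ by $\rho_X(g)_Z=g_{Z\cup X}$. It fixes $g_\gamma$ if $\loc(\gamma)\cap X=\emptyset$, and sends it to $1$ otherwise. So it maps $G$ onto $G_X$ and fixes $G_X$ pointwise. If $g\in G_X\cap G_{X'}$, then $g=\rho_X(\rho_{X'}(g))=\rho_{X\cup X'}(g)\in G_{X\cup X'}$. The inclusion $G_{X\cup X'}\subseteq G_X\cap G_{X'}$ is obvious. Finally $G_P=\{1\}$, because locations are nonempty.
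\end{proof}

\begin{lem}[Locality Lemma]\label{lem:local}
Let $D=\loc(\gamma)$ and $\varepsilon\in\{1,-1\}$.
\begin{enumerate}
\item If $X\cap D=\emptyset$, then $gg_\gamma^\varepsilon\sim_X g$.
\item If $g\sim_Dg'$, then $gg_\gamma^\varepsilon\sim_Dg'g_\gamma^\varepsilon$, and $\gamma^\varepsilon$ is defined at $\pi(g)$ if and only if it is defined at $\pi(g')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $g_\gamma\in G_X$. For (2), write $g'=gu$ with $u\in G_D$. The generators of $G_D$ belong to letters independent of $\gamma$. By Lemma~\ref{lem:completion}, $u$ commutes with $g_\gamma$, and $u_\emptyset$ preserves the domain and the image of $\gamma$.
\end{proof}

Call a reversible automaton \emph{distributed} if its states are tuples in some product $\prod_{p\in P}L_p$ and each letter $\gamma$ is given by a partial injection on $\prod_{p\in\loc(\gamma)}L_p$. This means that $\gamma^\varepsilon$ is defined at a state exactly when the corresponding power of the local map applies, and that it changes only the components in $\loc(\gamma)$, according to that map. A \emph{cover} of $Y$ is a reversible automaton with a map to $Y$ that preserves the initial state, such that each $\gamma^\varepsilon$ is defined at a state exactly when it is defined at the image of that state, and commutes with the map.

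\begin{thm}[Reversible Distribution]\label{thm:revdist}
A reversible automaton has a distributed cover if and only if it has the square property.
\end{thm}

\begin{proof}
Distributed automata have the square property, and it passes from a cover to the automaton covered. For the converse, let $L_p$ be the set of left cosets of $G_{\{p\}}$, and let $\omega(g)=(gG_{\{p\}})_{p\in P}$. By Lemma~\ref{lem:inter}, $\omega$ is injective, and $\omega(g)$ and $\omega(g')$ agree on a set $D$ exactly when $g\sim_Dg'$. For $D=\loc(\gamma)$, let the local map of $\gamma$ send the $D$-part of $\omega(g)$ to that of $\omega(gg_\gamma)$ whenever $\pi(g)\gamma$ is defined. By Lemma~\ref{lem:local} this is a well-defined partial injection. Its power $\varepsilon$ applies to $\omega(g)$ exactly when $\pi(g)\gamma^\varepsilon$ is defined, and then yields $\omega(gg_\gamma^\varepsilon)$. So the states connected to $\omega(1)$ form a distributed cover, with the map $\omega(g)\mapsto\pi(g)$.
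\end{proof}

Now suppose that $Y$ comes from a stable automaton over $\Sigma$. For $a\in\Sigma$ and $g\in G$ we put
\[
g\cdot a=gg_\gamma,\qquad\text{where }\gamma=\bigl(a,\tau_a(\pi(g))\bigr).
\]
Then $\pi(g\cdot a)=\pi(g)\cdot a$.

\begin{cor}\label{cor:twoway}
Let $D=\loc(a)$ and $g,g_1\in G$.
\begin{enumerate}
\item If $X\cap D=\emptyset$, then $g\cdot a\sim_Xg$.
\item If $g\sim_Dg_1$, then $g\cdot a\sim_Dg_1\cdot a$.
\item If $g\sim_Dg_1\cdot a$, then $g=g'\cdot a$ for some $g'\sim_Dg_1$.
\item If $y\cdot a=\pi(g)$, then $g=g'\cdot a$ for some $g'$ with $\pi(g')=y$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{lem:local}, which in case (2) also shows that $a$ has the same tag at $\pi(g)$ and $\pi(g_1)$. For (3), let $\gamma=(a,\tau_a(\pi(g_1)))$. Since $\gamma^{-1}$ is defined at $\pi(g_1\cdot a)$, it is defined at $\pi(g)$. Take $g'=gg_\gamma^{-1}$. Then $\gamma$ is defined at $\pi(g')$, so $g'\cdot a=g$, and $g'\sim_Dg_1$ by Lemma~\ref{lem:local}(2). For (4), take $g'=gg_\gamma^{-1}$ with $\gamma=(a,\tau_a(y))$.
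\end{proof}

\begin{thm}[Two-Way Distribution]\label{thm:twoway}
For every trace automaton $Q$ there are an asynchronous automaton, a set $\Omega$ of its global states that contains the initial state $\omega_0$, and a map $h:\Omega\to Q$ with $h(\omega_0)=q_0$, such that for every global state $\omega$ and every letter $a$,
\[
\omega\in\Omega\iff\omega\cdot a\in\Omega,
\]
and in that case $h(\omega\cdot a)=h(\omega)\cdot a$.
\end{thm}

\begin{proof}
Refine $Q$ by a stable automaton $Y$, using Theorem~\ref{thm:stable}, and define $G$ and $\omega(g)$ as above. Let $\Omega=\omega(G)$ and $\omega_0=\omega(1)$. Let $h(\omega(g))$ be the image of $\pi(g)$ in $Q$. For $D=\loc(a)$, the local map of $a$ sends the $D$-part of $\omega(g)$ to that of $\omega(g\cdot a)$, and fixes all other tuples. By Corollary~\ref{cor:twoway}(1,2) it is well defined and $\omega(g)\cdot a=\omega(g\cdot a)$.

Conversely, let $\omega\cdot a=\omega(g)$. The $D$-part of $\omega$ is that of some $\omega(g_1)$, since otherwise it would be fixed and would be the $D$-part of $\omega(g)$. So $g\sim_Dg_1\cdot a$. Take $g'$ from Corollary~\ref{cor:twoway}(3). Then $\omega(g')$ agrees with $\omega$ on $D$. Outside $D$, both agree with $\omega(g)$. Hence $\omega=\omega(g')\in\Omega$.
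\end{proof}

The implication from left to right is Zielonka's theorem. The converse says that the processes may undo their steps concurrently, choosing any local predecessors they like, and will still represent a state of $Q$.

\section{Reversing Bounded P/T Nets}\label{sec:nets}

Let $(N,m)$ be a bounded net. To apply the previous sections we need processes, and a net has none. We let every token carry a nonempty set of processes, which each firing pools and deals out again. It is not obvious that a fixed supply suffices, since a token may fork arbitrarily often.

Let $B$ bound the number of tokens in a reachable marking, and let $d\geq1$ bound the size of every postset. Take a linearly ordered set $P$ of $|m|\,d^B$ processes. We define a colouring $(N_1,m_1)$ of $(N,m)$.
\begin{itemize}
\item Its places are the pairs $(p,X)$ with $p\in S$ and $\emptyset\ne X\subseteq P$.
\item The marking $m_1$ gives each token of $m$ its own $d^B$ processes.
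\item Its transitions are the pairs $a=(t,H)$, where $H$ is a set of places of $N_1$ that lies over $\pre t$, the process sets in $H$ are pairwise disjoint, and their union $D$ has at least $|\post t|$ elements. We put $\pre a=H$ and $\loc(a)=D$.
\item Fix an enumeration $p_1,\ldots,p_l$ of the multiset $\post t$. Then $\post a=\{(p_1,X_1),\ldots,(p_l,X_l)\}$, where $X_i$ consists of the elements of $D$ whose rank in $D$ is congruent to $i$ modulo $l$.
\end{itemize}
The transitions of $N_1$ form a distributed alphabet $\Sigma$.

\begin{lem}[Process Lemma]\label{lem:process}
In every reachable marking of $(N_1,m_1)$ the process sets of the tokens partition $P$, and the colouring is transparent at that marking.
\end{lem}

\begin{proof}
The partition property holds initially and is preserved by firing. For transparency it suffices to show that every token $x$ of a reachable marking holds at least $d$ processes, because then $(t,H)\in\Sigma$ for every subset $H$ of the marking that lies over $\pre t$.

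Take a firing sequence after which $x$ is present, and delete all firings that are not causal predecessors of $x$. What remains is a firing sequence, possibly empty. It leads to a marking $M$ that contains $x$ and has at most $B$ tokens. Call a token that occurs during this sequence \emph{inner} if it is $x$ or is consumed in the sequence. Let $\theta$ be the number of processes held by the inner tokens of the current marking. At least one initial token is inner, so initially $\theta\ge d^B$.

Each firing consumes only inner tokens. It also produces at least one, being a causal predecessor of $x$. If all the tokens that it produces are inner, then $\theta$ is unchanged. Otherwise it produces a token of $M$ other than $x$, and this happens at most $B-1$ times. If such a firing has location $D$, then $|D|\le\theta$, and the new value of $\theta$ is at least
\[
\theta-|D|+\lfloor|D|/d\rfloor\ \ge\ \lfloor\theta/d\rfloor .
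\]
At the end $x$ is the only inner token, so it holds at least $d^B/d^{B-1}=d$ processes.
\end{proof}

By Lemma~\ref{lem:unf}, $N_1$ has the same unfolding as $N$. For two consecutive firings of $N_1$, the second consumes a token produced by the first exactly when their locations meet. So the firing sequences that give one configuration form one trace. We may therefore identify the states of $\R[N,m]$ with the traces of firing sequences of $(N_1,m_1)$. Forward steps lead from $u$ to $ua$, and reverse steps from $ua$ to $u$.

Fix $k\ge0$. For a firing sequence $u$ of $(N_1,m_1)$ and $j\le k$, let
\[
\kappa_j(u)=\bigl(\mk(u),\suf_j(u)\bigr).
\]
Here $\mk(u)$ is the marking reached, and $\suf_j(u)$ is the set of words $s$ of length at most $j$ such that $u\equiv u's$ for some $u'$. For all other words put $\kappa_j(u)=\bot$.

\begin{lem}[Suffix Lemma]\label{lem:suffix}
Equivalent words have the same value of $\kappa_j$, and $\kappa_j(ua)$ is determined by $\kappa_j(u)$ and $a$. If $j\geq1$ and $\kappa_j(ua)=\kappa_j(va)\ne\bot$, then $\kappa_{j-1}(u)=\kappa_{j-1}(v)$.
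\end{lem}

\begin{proof}
Independent transitions of $N_1$ use disjoint places, so they commute. A suffix of the trace of $ua$ either contains the final $a$ or does not. Hence a word $s$ of length at most $j$ lies in $\suf_j(ua)$ if and only if either $s\equiv s'a$ with $s'\in\suf_j(u)$, or $s\in\suf_j(u)$ and $a$ is independent of all letters of $s$. For the last claim, the marking before a firing of $a$ is determined by the marking after it. Moreover, $s\in\suf_{j-1}(u)$ if and only if $sa\in\suf_j(ua)$, by cancellation.
\end{proof}

The values of $\kappa_k$ thus form a trace automaton $Q$, in which $\bot$ is a sink. Let $Y$ be a stable automaton that refines $Q$ by a map $h$, and let $G$ and $\pi$ be as in Section~\ref{sec:dist}. Call $g\in G$ \emph{live} if $h(\pi(g))\ne\bot$. In that case $h(\pi(g))$ contains a reachable marking of $N_1$, which we denote by $\mk(g)$. Note that $g\cdot a$ is live exactly when $g$ is live and $a$ is enabled at $\mk(g)$.

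\begin{defi}[The reversal]\label{def:construction}
For $g\in G$ and a set $H$ of places of $N_1$, let
\[
\col(g,H)=\{(p,X,gG_X)\mid(p,X)\in H\}.
\]
The places of $N'$ are all triples $(p,X,gG_X)$, and such a triple lies over $p$. For all $g$ and $a=(t,H)$ such that $g\cdot a$ is live, $N'$ has the transition
\[
[g,a]=\bigl(a,\ \col(g,\pre a),\ \col(g\cdot a,\post a)\bigr).
\]
It lies over $t$, and its preset and postset are its second and third components. Equal triples are the same transition. For live $g$ we put $M(g)=\col(g,\mk(g))$. The initial marking is $m'=M(1)$.
\end{defi}

\begin{lem}[Correspondence Lemma]\label{lem:corr}
Let $g$ be live and $a\in\Sigma$.
\begin{enumerate}
\item If $g\cdot a$ is live, then $[g,a]$ is the only transition with first component $a$ that is enabled at $M(g)$, and it leads to $M(g\cdot a)$. Otherwise no such transition is enabled.
\item The reverses of the transitions with first component $a$ lead from $M(g)$ exactly to the markings $M(g')$ with $g'\cdot a=g$. All these $g'$ are live.
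\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\loc(a)$. The process sets in $\pre a$ partition $D$, and so do those in $\post a$. By Lemma~\ref{lem:inter}, each of the equations $\col(g,\pre a)=\col(g_1,\pre a)$ and $\col(g,\post a)=\col(g_1,\post a)$ is equivalent to $g\sim_Dg_1$. Together with Corollary~\ref{cor:twoway}(2), this shows that $[g,a]=[g_1,a]$ whenever both are defined and $g\sim_Dg_1$.

(1) Suppose that $g\cdot a$ is live. The tokens of $\mk(g)$ outside $\pre a$ hold sets disjoint from $D$, by Lemma~\ref{lem:process}. By Corollary~\ref{cor:twoway}(1), they have the same cosets for $g$ and for $g\cdot a$. So $[g,a]$ leads from $M(g)$ to $M(g\cdot a)$. Conversely, suppose that $[g_1,a]$ is enabled at $M(g)$. Then $\pre a\subseteq\mk(g)$ and $g\sim_Dg_1$. So $g\cdot a$ is live and $[g_1,a]=[g,a]$.

(2) If $g'\cdot a=g$, then $g'$ is live, and by (1) the reverse of $[g',a]$ leads from $M(g)$ to $M(g')$. Conversely, suppose that the postset of $[g_1,a]$ is contained in $M(g)$. Then $g\sim_Dg_1\cdot a$. Corollary~\ref{cor:twoway}(3) gives $g'\sim_Dg_1$ with $g'\cdot a=g$. Hence $[g_1,a]=[g',a]$, and its reverse leads to $M(g')$.
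\end{proof}

\begin{thm}[Finite Reversal]\label{thm:main}
For every bounded P/T net $(N,m)$ and every $k\ge0$, one can construct a finite reversal $(N',m')$ such that
\begin{enumerate}
\item $(\rev{N'},m')$ is safe;
\item $m'\approx_k\emptyset$, where $\emptyset$ is the initial state of $\R[N,m]$;
\item every $M\in\reach(\rev{N'},m')$ satisfies $M\approx_kC$ for some state $C$ of $\R[N,m]$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the colouring of Definition~\ref{def:construction}. By Lemma~\ref{lem:corr}, every marking in $\reach(\rev{N'},m')$ is $M(g)$ for some live $g$. These markings are sets, which proves (1).

For (R1), let $H'\subseteq M(g)$ lie over $\pre t$, and let $H\subseteq\mk(g)$ be obtained by dropping the cosets. By Lemma~\ref{lem:process}, $a=(t,H)$ belongs to $\Sigma$. Any transition over $t$ with preset $H'$ has first component $a$, and there is exactly one by Lemma~\ref{lem:corr}(1).

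For (R2), recall that every state of $Y$ is reachable, so $\pi(g)=y_0\cdot v$ for some word $v$. Apply Corollary~\ref{cor:twoway}(4) and Lemma~\ref{lem:corr}(2) to the letters of $v$ from right to left. This gives reverse firings from $M(g)$ to some $M(g_0)$ with $\pi(g_0)=y_0$. Then $\mk(g_0)=m_1$, so $M(g_0)$ lies over $m$.

It remains to prove (2) and (3). For $j\le k$, relate $M(g)$ to the trace of a firing sequence $u$ at level $j$ if $\kappa_j(v)=\kappa_j(u)$, where $v$ is a word with $y_0\cdot v=\pi(g)$. The choice of $v$ does not matter, because $\kappa_k(v)=h(\pi(g))$. We show by induction on $j$ that related pairs are in $\approx_j$.

Related states have the same marking of $N_1$. So the same letters $a$ are enabled on both sides, and $M(g\cdot a)$ is related to $ua$ at level $j$ by Lemma~\ref{lem:suffix}. Now let $j\ge1$, and consider reverse steps.

Suppose that $u\equiv u'a$. Then $a\in\suf_j(u)=\suf_j(v)$, so $v\equiv v'a$ for some $v'$. By Corollary~\ref{cor:twoway}(4) there is $g'$ with $g'\cdot a=g$ and $\pi(g')=y_0\cdot v'$, and hence a reverse firing from $M(g)$ to $M(g')$.

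Conversely, suppose that a reverse firing leads to $M(g')$, where $g'\cdot a=g$. Choose $v'$ with $y_0\cdot v'=\pi(g')$. Then $\kappa_j(v'a)=\kappa_j(u)$, so $u\equiv u'a$ for some $u'$.

In both cases $\kappa_j(v'a)=\kappa_j(u'a)$. By Lemma~\ref{lem:suffix}, $M(g')$ and $u'$ are related at level $j-1$. This completes the induction. Finally, each $M(g)$ is related at level $k$ to its own word $v$, and for $g=1$ this word may be taken to be empty.
\end{proof}

By part (2), the first $k$ reverse steps behave as in the causal-consistent semantics, however long the forward computation has been. By part (3), this accuracy does not wear off: at every moment the net behaves, for $k$ further reverse steps, like the causal-consistent semantics after some genuine computation.

\section{Limits of Finite Representation}\label{sec:limits}

Theorem~\ref{thm:main} assumes boundedness, fixes $k$ in advance, and allows a reverse step to choose among several colours. We show that none of these features can simply be removed.

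\begin{thm}\label{thm:necessary}
If an unbounded net $(N,m)$ has a finite reversal, then there is a nonempty multiset $z$ such that $m''\oplus z$ is reachable for every reachable marking $m''$. Consequently, a net in which no reachable marking strictly exceeds the initial one has a finite reversal if and only if it is bounded.
\end{thm}

\begin{proof}
Let $(N',m')$ be a finite reversal. By~\eqref{eq:reach}, the set $\reach(\rev{N'},m')$ is infinite. By Dickson's lemma it contains two markings $M$ and $M\oplus Z$ with $Z$ nonempty. Every firing of $\rev{N'}$ can be undone, so some firing sequence leads from $M$ to $m'$. The same sequence leads from $M\oplus Z$ to $m'\oplus Z$. Hence $M''\oplus Z$ is reachable for every reachable $M''$. By~\eqref{eq:reach}, $z=f(Z)$ is as required. In particular $m\oplus z$ is reachable, and the second claim follows with Theorem~\ref{thm:main}.
\end{proof}

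Every net can be brought into this form by adding a start transition that produces $m$ from a fresh place. Some condition of this kind is needed, since the unbounded net with the single transition from $\n s$ to $\n s\oplus\n p$, started at $\n s$, is its own finite reversal.

\begin{prop}
If a bounded net has an infinite firing sequence, then no finite reversal of it is forward--reverse bisimilar to $\R[N,m]$.
\end{prop}

\begin{proof}
By~\eqref{eq:reach}, a finite reversal of a bounded net has finitely many reachable markings. In $\R[N,m]$, the longest sequence of reverse steps from a configuration $C$ has length $|C|$. So $\R[N,m]$ has infinitely many pairwise non-bisimilar states.
\end{proof}

\begin{prop}
Every finite reversal of the net in Figure~\ref{fig:bit} has two distinct transitions that lie over the same transition and have the same postset.
\end{prop}

\begin{proof}
Suppose not. Consider the finite graph of forward firings on $\reach(N',m')$, and let $K$ be a strongly connected component that no firing leaves. For each reachable marking $m''$ of the original net, let $K_{m''}$ be the set of markings in $K$ that lie over $m''$. By (R1), a firing of $t$ from $m''$ to $m'''$ induces a map from $K_{m''}$ to $K_{m'''}$. The original net is safe, so the marking reached determines the postset of the coloured transition fired. By our assumption the map is therefore injective.

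The marking graph of the original net is strongly connected. So all the sets $K_{m''}$ have the same nonzero size, and all these maps are bijections. A marking in $K_{\n p\oplus\n q}$ thus enables reverse transitions over both $\n u_0$ and $\n v_1$. They consume different tokens, and firing both gives a marking over $\n p_0\oplus\n q_1$. This contradicts~\eqref{eq:reach}.
\end{proof}

\section{Conclusions}

We have shown that the recipe of Melgratti, Mezzina and Ulidowski~\cite{MMU20}, to colour the tokens and add exact reverses, works with finitely many colours for every bounded net. The reversible net is then an ordinary safe net. What is given up is the exact recovery of the distant past, which no finite-state system can provide.

The closest work on nets also seeks to add reverses without creating new markings. Whether a single exact reverse preserves the reachability set is undecidable~\cite{BKMP18}, and reverses with a modified enabling condition have been studied for bounded nets~\cite{BEKMP18}, unbounded nets~\cite{ML19} and steps~\cite{FKM21}. These papers keep the states of the net and ask for every edge of its reachability graph to be reversed. We allow a marking to be split into finitely many coloured versions, and a coloured version offers only some of the incoming edges. This is why the negative results of~\cite{FKM21} do not apply, and why no shared place has to be consulted.

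Zielonka's theorem~\cite{Zie87} has several proofs, including a recent one without time-stamping~\cite{AGKW24}. Zielonka also studied nondeterministic asynchronous automata without dead ends~\cite{Zie89}. We are not aware of an earlier construction that is correct in both directions, as in Theorem~\ref{thm:twoway}.

Several of our tools are borrowed. Markers that cut a computation into consistent parts go back to distributed snapshots~\cite{CL85}. Folding an old prefix of a trace into an automaton state is used in~\cite{BMSS25} for fair specifications. The completion in Lemma~\ref{lem:completion} comes from the theory of special cube complexes~\cite{HW08}, whose connections with reversible local systems and with safe nets were found in~\cite{GP07} and~\cite{CC19}. Intersecting subgroups by means of commuting retractions, as in Lemma~\ref{lem:inter}, is a known technique for right-angled Artin groups~\cite{Min12}. The dealing of processes in Section~\ref{sec:nets} resembles credit distribution in termination detection~\cite{Mat89}. A translation of bounded nets into safe nets that preserves pomsets is given in~\cite{BW00}.

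Three questions remain open. The first is how many colours are really needed. The second is to classify the unbounded nets that satisfy the necessary condition of Theorem~\ref{thm:necessary}. The third concerns (R2): a complete rollback in our construction may end in a different colouring of the initial marking, and we do not know whether it can always be made to end in $m'$ itself.

\end{document}
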